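\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}_2}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Test}{Test}

\title[Unique continuation via Bochner's inequality]{Unique continuation on RCD spaces via Bochner's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

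\begin{document}

\begin{abstract}
We give a short intrinsic proof of the theorem of Deng and Zhao that the heat equation on a compact $\RCD(K,2)$ space has the weak unique continuation property. The proof rests on Bochner's inequality and the positivity of the heat kernel, and uses no structure theory. It shows moreover that the zero set of a non-trivial caloric function has measure zero. We also give a short explicit version of their $\RCD(K,4)$ counterexamples to strong unique continuation.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns unique continuation for the heat equation
\begin{align}\label{heat}
\Delta u-\partial_tu=0
\end{align}
on an $\RCD(K,N)$ space $(X,\mathrm d,\meas)$, where $\meas$ has full support. Fix $T>0$. We write $u\in W^{1,2}(X\times[0,T])$ when $u$, $|\na u|$ and $\partial_tu$ are square integrable.

\begin{Def}
We call $u\in W^{1,2}(X\times[0,T])$ a solution of \eqref{heat}, or a caloric function, if
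\begin{align}\label{weak}
\int_{X\times[0,T]}\big(\la\na u,\na\xi\ra+\xi\,\partial_tu\big)\,d\meas\,dt=0
\end{align}
for every Lipschitz function $\xi$ with compact support in $X\times(0,T)$.
\end{Def}

We use the following terminology.
\begin{itemize}
\item \emph{Weak unique continuation} holds if $0$ is the only solution that vanishes on a non-empty open subset of $X\times[0,T]$.
\item A function $\phi$ on $X$ \emph{vanishes to infinite order} at $x_0$ if $\int_{B_\rho(x_0)}\phi^2\,d\meas=O(\rho^k)$ as $\rho\to0$, for every $k$. For a function on $X\times[0,T]$ and a point $(x_0,t_0)$, one integrates over $B_\rho(x_0)\times\{t\in[0,T]:|t-t_0|<\rho^2\}$ instead.
\item \emph{Strong unique continuation} holds if $0$ is the only solution that vanishes to infinite order at a point of $X\times(0,T]$.
\end{itemize}

Deng and Zhao \cite{DZ2} proved weak unique continuation on compact $\RCD(K,2)$ spaces. In Section \ref{sec:weak} we prove their theorem in the following stronger form.

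\begin{Thm}\label{main}
Let $(X,\mathrm d,\meas)$ be a compact $\RCD(K,2)$ space. A solution of \eqref{heat} that vanishes on a subset of $X\times[0,T]$ of positive measure is identically zero. In particular, weak unique continuation holds on $X$.
\end{Thm}

The proof in \cite{DZ2} obtains analyticity in time from iterated energy estimates and Moser iteration. It then reduces the problem to eigenfunctions and appeals to the elliptic theorem of \cite{DZ1}. That theorem treats collapsed spaces through their classification \cite{KL}. For non-collapsed spaces it uses the Lytchak--Stadler theorem \cite{LS} that they are Alexandrov surfaces, the charts of Otsu and Shioya \cite{OS}, the convexity of the regular set, and unique continuation for planar equations with measurable coefficients.

We keep the reduction to eigenfunctions and need none of the other ingredients. The idea comes from Dong's work \cite{Do} on nodal sets of smooth surfaces. If $\Delta\phi=-\lambda\phi$ on a surface of curvature at least $K$, Dong considers $q=|\na\phi|^2+\frac\lambda2\phi^2$. With $A$ the trace-free Hessian of $\phi$, one has
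\begin{align*}
\na q=2A\na\phi,\qquad \Delta q\geq2|A|^2-(\lambda-2K)|\na\phi|^2.
\end{align*}
In dimension two $|\na q|^2=2|A|^2|\na\phi|^2$, so $\Delta\log q$ is bounded below. Such a function $\log q$ cannot equal $-\infty$ on a set of positive measure unless it does so everywhere. Our observation is that this argument needs no manifold structure. Dong's inequality follows from the Bochner inequality of an $\RCD(K,2)$ space, applied to one quadratic polynomial in two functions. This use of polynomials is Bakry's self-improvement method \cite{B,BQ}, which was carried over to $\RCD$ spaces in \cite{S,H}.

Deng and Zhao also showed that strong unique continuation can fail when $N=4$. In Section \ref{sec:horn}, which is not needed for Theorem \ref{main}, we reprove both of their statements.

\begin{Thm}\label{horn}
For every $K\in\R$ there is a compact $\RCD(K,4)$ space carrying a non-trivial eigenfunction with non-zero eigenvalue, and a non-stationary solution of \eqref{heat}, each of which vanishes to infinite order at a point.
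\end{Thm}

The space is a variant of the weighted horn of \cite{DZ1}, which goes back to Cheeger and Colding \cite{CC}. A closed formula replaces the gluing construction of \cite{DZ1}. One weighted energy estimate, in the manner of Agmon \cite{A}, replaces the ODE analysis of \cite{DZ2}.

\section{Weak unique continuation on compact $\RCD(K,2)$ spaces}\label{sec:weak}

Let $X$ be a compact $\RCD(K,2)$ space, collapsed or not. Unmarked integrals are over $X$ with respect to $\meas$. We use the usual first order calculus, including the fact that $|\na f|=0$ a.e.\ on $\{f=0\}$ for $f\in W^{1,2}(X)$. Beyond this we need two standard results, both of which have versions for every finite $N$.

\begin{Thm}[\cite{AGS,JLZ}]\label{kernel}
For $t>0$ the heat semigroup $P_t=e^{t\Delta}$ preserves constants, maps $L^\infty$ into the Lipschitz functions, and has a symmetric kernel with $0<c_t\leq p_t(x,y)\leq C_t<\infty$.
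\end{Thm}

In particular $P_t$ is a Hilbert--Schmidt operator. Hence $L^2(X)$ has an orthonormal basis of eigenfunctions, and the distinct eigenvalues $0=\lambda_0<\lambda_1<\cdots$ of $-\Delta$ satisfy $\sum_je^{-\lambda_jt}<\infty$ for all $t>0$. Eigenfunctions are Lipschitz, and those with eigenvalue $0$ are constant.

Let $\Test(X)$ be the space of Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in W^{1,2}(X)$. It contains the eigenfunctions. For $h\in W^{1,2}(X)$ and a finite signed measure $\mu$, we write $\bD h=\mu$ if $-\int\la\na h,\na\zeta\ra=\int\zeta\,d\mu$ for all Lipschitz $\zeta$.

\begin{Thm}[\cite{EKS,S}; see {\cite[Section 2]{H}}]\label{bochner}
The space $\Test(X)$ is an algebra and is dense in $W^{1,2}(X)$. For $f,g\in\Test(X)$ we have $\la\na f,\na g\ra\in W^{1,2}(X)$, and
\begin{align*}
\bG(f,g):=\tfrac12\bD\la\na f,\na g\ra-\tfrac12\big(\la\na f,\na\Delta g\ra+\la\na g,\na\Delta f\ra\big)\meas
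\end{align*}
is a well-defined finite signed measure with the following properties.
\begin{itemize}
\item[(1)] (Bochner's inequality) For every $f\in\Test(X)$,
\begin{align*}
\bR(f):=\bG(f,f)-\big(K|\na f|^2+\tfrac12(\Delta f)^2\big)\meas\geq0.
\end{align*}
\item[(2)] (Chain rule) Let $h=\Phi(f_1,f_2)$, with $\Phi$ a polynomial and $f_1,f_2\in\Test(X)$. Put $G_{ij}=\la\na f_i,\na f_j\ra$ and
\begin{align*}
2H_{ijk}=\la\na f_j,\na G_{ik}\ra+\la\na f_k,\na G_{ij}\ra-\la\na f_i,\na G_{jk}\ra.
\end{align*}
Then, summing over repeated indices, $\Delta h=\Phi_i\Delta f_i+\Phi_{ij}G_{ij}$ and
\begin{align*}
\bG(h,h)=\Phi_i\Phi_j\bG(f_i,f_j)+\big(2\Phi_i\Phi_{jk}H_{ijk}+\Phi_{ij}\Phi_{kl}G_{ik}G_{jl}\big)\meas,
\end{align*}
where the partial derivatives of $\Phi$ are evaluated at $(f_1,f_2)$.
\end{itemize}
\end{Thm}

The next lemma is the only place where $N=2$ matters. It is a special case of the self-improved Bochner inequality (cf.\ \cite{BQ,H}), and we prove it directly.

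\begin{Lem}\label{improve}
For $f\in\Test(X)$ and $g\in W^{1,2}(X)$,
\begin{align}\label{improved}
\bR(f)+2\Big(\big\la\na|\na f|^2-\Delta f\,\na f,\na g\big\ra+|\na f|^2|\na g|^2\Big)\meas\geq0.
\end{align}
\end{Lem}

\begin{proof}
Denote the left-hand side by $\mu$. The expression in parentheses is continuous as a map from $g\in W^{1,2}$ to $L^1$, so we may assume that $g\in\Test(X)$. For $a\in f(X)$ and $b\in g(X)$, let
\begin{align*}
h=\Phi(f,g)=f+(f-a)(g-b).
\end{align*}
Here $\Phi_1=1+(g-b)$, $\Phi_2=f-a$, $\Phi_{12}=1$ and $\Phi_{11}=\Phi_{22}=0$. Also $2H_{112}=2H_{121}=\la\na|\na f|^2,\na g\ra$. Writing $\approx$ for equality up to terms containing a factor $f-a$ or $g-b$, the chain rule gives
\begin{align*}
|\na h|^2&\approx|\na f|^2,\\
\tfrac12(\Delta h)^2&\approx\tfrac12(\Delta f)^2+2\Delta f\la\na f,\na g\ra+2\la\na f,\na g\ra^2,\\
\bG(h,h)&\approx\bG(f,f)+2\big(\la\na|\na f|^2,\na g\ra+|\na f|^2|\na g|^2+\la\na f,\na g\ra^2\big)\meas.
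\end{align*}
The terms $\la\na f,\na g\ra^2$ cancel in $\bR(h)$, so $\bR(h)\approx\mu$. Each omitted term is a non-constant monomial in the uniformly bounded functions $f-a$ and $g-b$, times a finite measure independent of $a,b$. Hence there is a finite measure $\nu\geq0$, independent of $a,b$, with
\begin{align*}
0\leq\bR(h)\leq\mu+(|f-a|+|g-b|)\,\nu.
\end{align*}
Partition $X$ into finitely many Borel sets on which $f$ and $g$ oscillate by at most $\delta$. On each set take $a,b$ to be values of $f,g$ there. This gives $\mu\geq-2\delta\nu$, and we let $\delta\to0$.
\end{proof}

\begin{Pro}\label{eigen}
If $\Delta\phi=-\lambda\phi$ on $X$ and $Z=\{\phi=0\}$ has positive measure, then $\phi\equiv0$.
\end{Pro}

\begin{proof}
If $\lambda=0$ then $\phi$ is constant, so let $\lambda>0$. After multiplying $\phi$ by a constant, we may assume $|\na\phi|^2+\frac\lambda2\phi^2\leq\frac12$. For $0<\ep<\frac12$ set
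\begin{align*}
q=|\na\phi|^2+\tfrac\lambda2\phi^2+\ep,\qquad v=\log q\leq0,\qquad\Lambda=\max\{\lambda-2K,0\}.
\end{align*}
The functions $q$, $1/q$ and $v$ belong to $W^{1,2}\cap L^\infty$.

We first show that $\Delta v\geq-\Lambda$ weakly. Since $\Delta(\phi^2)=2|\na\phi|^2-2\lambda\phi^2$, we have
\begin{align*}
2\bR(\phi)=\bD q+(\lambda-2K)|\na\phi|^2\meas,\qquad\na|\na\phi|^2-\Delta\phi\,\na\phi=\na q=q\na v.
\end{align*}
Thus \eqref{improved} with $f=\phi$ and $g=-v/2$, multiplied by $2$, reads
\begin{align*}
\bD q+\big((\lambda-2K)|\na\phi|^2-2q|\na v|^2+|\na\phi|^2|\na v|^2\big)\meas\geq0.
\end{align*}
As $|\na\phi|^2\leq q$, it follows that
\begin{align}\label{qineq}
-\int\la\na q,\na\zeta\ra\geq\int\zeta q\,(|\na v|^2-\Lambda)
\end{align}
for all Lipschitz $\zeta\geq0$. This extends to non-negative $\zeta\in W^{1,2}\cap L^\infty$, because the functions $P_s\zeta$ are Lipschitz, non-negative and uniformly bounded, and tend to $\zeta$ in $W^{1,2}$ as $s\to0$. Take $\zeta=\psi/q$ with $\psi\geq0$ Lipschitz. The term $\int\psi|\na v|^2$ then appears on both sides of \eqref{qineq}, and cancelling it leaves Dong's inequality
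\begin{align}\label{dong}
-\int\la\na v,\na\psi\ra\geq-\Lambda\int\psi.
\end{align}

Applying \eqref{dong} to $P_t\psi$ gives $\frac{d}{dt}\int vP_t\psi\geq-\Lambda\int\psi$. We integrate over $0<t<1$ and use the symmetry of $P_1$ to obtain $v\leq\Lambda+P_1v$ a.e. Now $v\leq0$ on $X$, while $v=\log\ep$ a.e.\ on $Z$. Since $p_1\geq c_1>0$, we get $P_1v\leq c_1\meas(Z)\log\ep$. Therefore
\begin{align*}
\tfrac\lambda2\phi^2\leq e^v\leq e^{\Lambda}\,\ep^{\,c_1\meas(Z)}\qquad\text{a.e. on }X.
\end{align*}
Letting $\ep\to0$ gives $\phi\equiv0$.
\end{proof}

The main result now follows by expanding in eigenfunctions, as in \cite{DZ2}.

\begin{proof}[Proof of Theorem \ref{main}]
Since $u,\partial_tu\in L^2$, the curve $t\mapsto u(\cdot,t)\in L^2(X)$ is absolutely continuous on $[0,T]$. If $\Delta\phi=-\lambda\phi$, then taking $\xi=\eta(t)\phi(x)$ in \eqref{weak} shows that $\frac d{dt}\int u\phi=-\lambda\int u\phi$. Consequently
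\begin{align}\label{series}
u(\cdot,t)=\sum_je^{-\lambda_jt}u_j\qquad\text{in }L^2(X),
\end{align}
where $u_j$ is the projection of $u(\cdot,0)$ onto the eigenspace of $\lambda_j$.

As $\sum_j\|u_j\|_{L^2}^2<\infty$, the sequence $(u_j(x))_j$ is bounded for a.e.\ $x$. For these $x$ the series $U(x,t)=\sum_je^{-\lambda_jt}u_j(x)$ converges absolutely and locally uniformly on $\{\operatorname{Re}t>0\}$, so it is holomorphic in $t$. By \eqref{series}, $U=u$ a.e.\ on $X\times(0,T)$.

Suppose that $u$ vanishes on a set of positive measure. By Fubini's theorem there is a set $E\subset X$ with $\meas(E)>0$ such that, for $x\in E$, the zeros of $U(x,\cdot)$ in $(0,T)$ have positive measure. Hence $U(x,\cdot)\equiv0$ for $x\in E$. All the coefficients $u_j(x)$ then vanish, since the first non-zero one would equal $\lim_{t\to\infty}e^{\lambda_jt}U(x,t)=0$. So every $u_j$ vanishes on $E$. Proposition \ref{eigen} gives $u_j\equiv0$ for all $j$, and thus $u\equiv0$.
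\end{proof}

\begin{Rem}
It is also shown in \cite{DZ2}, without compactness, that a solution vanishing on an open set $V\times(t_1,t_2)$ vanishes on $V\times[0,T]$. This follows from the spectral theorem. Indeed, \eqref{weak} gives $u(\cdot,t)\in D(\Delta)$ and $\Delta u=\partial_tu$ for a.e.\ $t$, so $u(\cdot,t)=P_tu(\cdot,0)$. This curve in $L^2(X)$ is continuous for $t\geq0$ and analytic for $t>0$, and so is its restriction to $V$.
\end{Rem}

\section{Failure of strong unique continuation on an explicit horn}\label{sec:horn}

We now prove Theorem \ref{horn}. To check the curvature condition we use the following form of the smooth criterion.

\begin{Thm}[{\cite[Section 4]{BT}}, following \cite{RS}]\label{criterion}
Let $(X,\mathrm d,\meas)$ be a compact, geodesic, essentially non-branching metric measure space. Let $M\subset X$ be an open dense set of full measure that contains every minimizing geodesic between its points. If $M$ is a smooth weighted Riemannian manifold whose Bakry--\'Emery tensor satisfies $\Ric_N\geq K$, where $N>\dim M$, then $X$ is a $\CD(K,N)$ space.
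\end{Thm}

\begin{proof}[Proof of Theorem \ref{horn}]
Put $\alpha=11/10$ and $s=\sin r$. On $M=(0,\pi)\times S^2$ consider
\begin{align*}
g=dr^2+f^2g_{S^2},\qquad\meas=w\,d\mathrm{vol}_g,\qquad f=\tfrac12s^{\alpha},\qquad w=s^{1/2}.
\end{align*}
The completion $X$ adds a tip at each end and is compact and geodesic. Let $p$ be the tip at $r=0$, so that $r=\mathrm d(p,\cdot)$. The radial and tangential eigenvalues of $\Ric_4=\Ric-w^{-1}\Hess w$ are
\begin{align*}
-2\frac{f''}f-\frac{w''}w&=\frac{\frac14-2\alpha(\alpha-1)}{s^2}+2\alpha^2+\frac14,\\
\frac{1-(f')^2}{f^2}-\frac{f''}f-\frac{f'w'}{fw}&=\frac4{s^{2\alpha}}-\frac{2\alpha^2-\frac\alpha2}{s^2}+2\alpha^2+\frac\alpha2.
\end{align*}
Both exceed $2$, because $2\alpha(\alpha-1)<\frac14$ and $2\alpha^2-\frac\alpha2<4$.

A curve through $p$ with endpoints in $M$ contains, for small $\rho$, an arc of length at least $2\rho$ with endpoints on $\{r=\rho\}$. This sphere has diameter at most $\pi f(\rho)<2\rho$, so the curve is not minimizing. The same holds at the other tip. Thus minimizing geodesics between points of $M$ stay in $M$, where they do not branch, and Theorem \ref{criterion} applies. By locality, the minimal weak upper gradient agrees a.e.\ with the norm of the Riemannian gradient on $M$, so $W^{1,2}(X)$ is a Hilbert space. Hence $X$ is $\RCD(2,4)$, and rescaling gives any $K$.

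The antipodal map of $S^2$ induces a measure-preserving isometry of $X$. The functions that are odd under it form a non-zero closed subspace of $L^2(X)$, invariant under the compact self-adjoint operator $P_1$. So there is an odd eigenfunction $\phi\not\equiv0$. It is not constant, so $\Delta\phi=-\lambda\phi$ with $\lambda>0$.

Fix $k\geq1$ and $\rho>0$, and let $\eta=\max\{r,\rho\}^{-k}$. The function $\eta\phi$ has mean zero on each sphere $\{r=\text{const}\}$, and the first positive eigenvalue of that sphere is $2/f^2\geq8r^{-2\alpha}$. Using this, and then testing the equation for $\phi$ with $\eta^2\phi$, we find
\begin{align*}
\int8r^{-2\alpha}\eta^2\phi^2\leq\int|\na(\eta\phi)|^2=\int(\lambda\eta^2+|\na\eta|^2)\phi^2\leq\int(\lambda+k^2r^{-2})\eta^2\phi^2.
\end{align*}
All these integrals are finite. Since $\alpha>1$, there is $r_k>0$ such that $8r^{-2\alpha}\geq1+\lambda+k^2r^{-2}$ for $r<r_k$. For $\rho\leq r_k$ it follows that
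\begin{align*}
\rho^{-2k}\int_{B_\rho(p)}\phi^2\,d\meas\leq\int_{B_{r_k}(p)}\eta^2\phi^2\,d\meas\leq(\lambda+k^2r_k^{-2})\,r_k^{-2k}\int\phi^2.
\end{align*}
The right-hand side does not depend on $\rho$, so $\phi$ vanishes to infinite order at $p$. Finally, $u=e^{-\lambda t}\phi$ is a non-stationary solution of \eqref{heat} with $|u|\leq|\phi|$. It therefore vanishes to infinite order at $(p,t_0)$ for every $t_0\in(0,T]$.
\end{proof}

\end{document}
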